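\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}

\begin{document}
\title{Basins of attraction and exact asymptotics\\ for a flocking Cucker--Smale model with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the large time behaviour of the homogeneous Cucker--Smale model with noise and self-propulsion, in every dimension $d$, for every noise intensity and every initial probability measure. Each solution converges to a single stationary solution, and we identify the leading term of the error. It is an exponentially decaying eigenfunction of the linearized operator, except at the critical noise, where it can be an explicit multiple of $t^{-1/2}$. Below the critical noise, the basin of attraction of the isotropic state is a closed, nowhere dense, analytic manifold of codimension $d$. Hence generic data polarize, whatever their free energy, and they do so exactly at the rate given by the spectral gap. In contrast with the model on the sphere, no linear condition on the initial datum describes this basin. We give explicit sufficient conditions in terms of truncated momenta.
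\end{abstract}

\noindent\textbf{Keywords.} Flocking; McKean--Vlasov equation; symmetry breaking; basin of attraction; stable manifold; critical slowing down.

\noindent\textbf{AMS subject classifications.} 35B40; 35Q84; 35Q92; 37L10.

\section{Introduction}

A large group of self-propelled individuals which imitate each other may or may not agree on a direction of motion. A simple description of this phenomenon, which combines features of the models of Cucker and Smale \cite{CS} and of Vicsek et al.\ \cite{Vic}, is the equation
\begin{equation}\label{eq}
\partial_tf=D\,\Delta f+\nabla\cdot\big((\nabla\phi-u)\,f\big),\qquad u(t)=m(f(t)),\qquad \phi(v)=\tfrac\alpha4|v|^4+\tfrac{1-\alpha}2|v|^2 .
\end{equation}
Here $f(t,\cdot)$ is the probability density of the velocities $v\in\R^d$ and $m(f)=\int vf\,dv$. The parameters $\alpha>0$ and $D>0$ measure the self-propulsion and the noise. The \emph{free energy}
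\[
\cF[f]=D\int f\log f+\int\phi f-\tfrac12|m(f)|^2
\]
decreases along the flow. For $b\in\R^d$, set
\[
f_b=Z(b)^{-1}e^{-(\phi-b\cdot v)/D},\qquad M(b)=m(f_b),\qquad\cE=\{b:M(b)=b\},
\]
where $Z(b)$ normalizes the mass to $1$. The stationary solutions are the $f_b$ with $b\in\cE$. After the works of Tugaut \cite{T14} for $d=1$ and of Barbaro, Ca\~nizo, Carrillo and Degond \cite{BCCD}, Li \cite{Li} proved that there is a single threshold $D_*$. If $D\ge D_*$, the only stationary solution is the \emph{isotropic} state $f_0$. If $D<D_*$, there is in addition a sphere of \emph{polarized} states, and $f_0$ is unstable. Li also proved exponential convergence to $f_0$, at the rate of the linearized problem, when $D>D_*$. For $D<D_*$ he pointed out two difficulties: the convergence to one polarized state, and the basins of attraction.

The first one was settled by Surin \cite{Sur} for data such that $\cF[f_{\rm in}]<\cF[f_0]$. The convergence is then faster than any power of $t$, and exponential under a weighted $L^2$ assumption. For $D=D_*$, Surin obtained $\cF[f(t)]-\cF[f_0]=o(t^{-\beta})$ for all $\beta<2$. Local rates for related equations are given in \cite{MR}, and convergence results based on {\L}ojasiewicz inequalities in \cite{CJS,Mon}. The paper \cite{Mon} includes algebraic upper bounds at $D=D_*$ for $d=1$.

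On the second difficulty, the results that we know beyond the low energy regime concern $d=1$ or order-preserving systems. For $d=1$, all solutions converge \cite{T13,Bas}, the two polarized basins are open \cite{Bas}, and comparison arguments identify parts of them \cite{QYZ}. A complete answer is available for models in which the zero mean condition is preserved by the flow; see \cite{HWX} for a recent example. The reference case is the model on the sphere, which corresponds to $\alpha=\infty$. There Frouvelle and Liu \cite{FL} proved that, at low noise, a solution polarizes if and only if its initial mean velocity is not zero, and they found the decay $t^{-1/2}$ at the threshold. For \eqref{eq} the zero mean condition is not preserved, and the stochastic order is preserved only for $d=1$.

\subsection{Main results}

Let $\cP$ be the set of all probability measures on $\R^d$, with the weak topology. We show in Section \ref{sec:flow} that \eqref{eq} defines a semiflow $S_t$ on $\cP$, and that for $t>0$ the measure $S_t\mu$ has a density in each of the spaces
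\[
H_b=L^2(\R^d,f_b^{-1}dv),\quad\text{with norm }\|\cdot\|_b .
\]
For $b\in\cE$, the linearization of \eqref{eq} at $f_b$ is $\partial_th+T_bh=0$, where $\int h=0$ and
\[
T_bh=-D\Delta h-\nabla\cdot\big((\nabla\phi-b)h\big)+m(h)\cdot\nabla f_b .
\]
The spectrum of $T_b$ is real and discrete. The \emph{spectral gap} $\lambda_b$ is its smallest positive eigenvalue. We also write $L=D\Delta-\nabla\phi\cdot\nabla$ and, for $D=D_*$,
\[
\chi=\int v_1\,\big((-L)^{-1}v_1\big)\,f_0\,dv,\qquad\rho^2=\frac{(d+2)\,D_*\,\chi}{(d+2)\,D_*-1},\qquad\rho>0 .
\]

Our first result makes no assumption on the moments, the entropy or the symmetry of the datum.

\begin{thm}\label{thm1}
Let $d\ge1$, $\alpha>0$, $D>0$. Let $\mu\in\cP$ be non-stationary and $f(t)=S_t\mu$. There is $b=b(\mu)\in\cE$ such that $f(t)\to f_b$ in $H_b$, and exactly one of the following holds as $t\to\infty$.
\begin{enumerate}[(i)]
\item There are an eigenvalue $\nu=\nu(\mu)\ge\lambda_b$ of $T_b$ and an associated eigenfunction $p\neq0$ such that
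\[
e^{\nu t}\,\big(f(t)-f_b\big)\to p\quad\text{in }H_b .
\]
\item $D=D_*$, and there is $\mathbf e\in\mathbb S^{d-1}$ such that
\[
\sqrt t\,\big(f(t)-f_0\big)\to\frac{\rho}{D_*}\,(\mathbf e\cdot v)\,f_0\ \text{ in }H_0,\qquad\sqrt t\,u(t)\to\rho\,\mathbf e,\qquad t^2\big(\cF[f(t)]-\cF[f_0]\big)\to\frac{\chi\rho^2}{8D_*} .
\]
\end{enumerate}
\end{thm}

We set $\nu(\mu)=0$ in case (ii), and $b(f_b)=b$, $\nu(f_b)=\infty$. For $D\le D_*$, let
\[
\cN=\{\mu\in\cP:\ b(\mu)=0,\ \nu(\mu)>0\}.
\]
If $D<D_*$, this is the whole basin of attraction of $f_0$. If $D=D_*$, it is the set of data which escape the critical slowing down. In both cases a datum $\mu\notin\cN$ selects a direction $\mathbf e(\mu)=\lim_{t\to\infty}u(t)/|u(t)|$.

We say that $\cW\subset\cP$ is an \emph{analytic manifold of codimension $k$ in $H_b$} if the following holds. Every $f\in\cW\cap H_b$ has a neighbourhood $U$ in $\{g\in H_b:\int g=1\}$ carrying a real analytic map $G:U\to\R^k$, with $dG(f)$ onto, such that $\cW\cap U=\{g\in\cP\cap U:G(g)=0\}$.

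\begin{thm}\label{thm2}
Let $d\ge1$, $\alpha>0$, $D>0$.
\begin{enumerate}[(i)]
\item Let $b\in\cE$, and let $\gamma>0$ not be an eigenvalue of $T_b$. Then
\[
\cW(b,\gamma)=\{\mu\in\cP:\ b(\mu)=b,\ \nu(\mu)>\gamma\}
\]
is an analytic manifold in $H_b$. Its codimension is the number of eigenvalues of $T_b$ below $\gamma$, counted with multiplicity. In particular $\cN$ has codimension $d$, and the basin of each polarized state has codimension $d-1$.
\item If $D\le D_*$, then $\cN$ is closed and nowhere dense in $\cP$, and $\mathbf e(\cdot)$ is continuous on $\cP\setminus\cN$.
\item For all $\mu$ in an open and dense subset of $\cP$:
\begin{itemize}
\item if $D>D_*$, then $\nu(\mu)=\lambda_0$;
\item if $D=D_*$, then case (ii) of Theorem \ref{thm1} occurs;
\item if $D<D_*$, then $b(\mu)\ne0$ and $\nu(\mu)=\lambda_{b(\mu)}$.
\end{itemize}
\end{enumerate}
\end{thm}

In view of \cite{FL}, one would like to describe $\cN$ by the vanishing of $d$ generalized moments. Our last result shows that this is impossible, and gives substitutes. For $r>0$, define the \emph{truncated momentum}
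\[
J_r(\mu)=\int\min\{r,|v|\}\,\frac v{|v|}\,d\mu(v).
\]
We say that $\mu$ \emph{has axis} $\mathbf e\in\mathbb S^{d-1}$ if it is invariant under a subgroup of $O(d)$ whose set of fixed vectors is $\R\mathbf e$. This is no restriction when $d=1$.

\begin{thm}\label{thm3}
Let $d\ge1$, $\alpha>0$, $0<D\le D_*$.
\begin{enumerate}[(i)]
\item If $\psi\in L^2(f_0\,dv)$ and $\int\psi f=0$ for all $f\in\cN\cap H_0$, then $\psi=0$.
\item If $J_r(\mu)=0$ for all $r$, then $\mu\in\cN$. If $\mu$ has axis $\mathbf e$, and $r\mapsto J_r(\mu)\cdot\mathbf e$ is nonnegative and not identically zero, then $\mu\notin\cN$ and $\mathbf e(\mu)=\mathbf e$. In particular, a datum which is radially symmetric about a point $x\neq0$ selects the direction $x/|x|$.
\item Every $\mu\in\cP$ has a translate in $\cN$ and, for each $\mathbf e\in\mathbb S^{d-1}$, a translate which selects $\mathbf e$. So if $D<D_*$, every stationary solution attracts some translate of $\mu$.
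\end{enumerate}
\end{thm}

Part (ii) covers all Dirac masses and all isotropic Maxwellians, however large their free energy. We do not obtain an explicit necessary and sufficient condition for a general datum to belong to $\cN$.

\subsection{Ideas of the proofs}

The quartic confinement sends all of $\cP$, in any positive time, into a compact subset of $H_b$. There \eqref{eq} is a parabolic equation with a quadratic nonlinearity. Li \cite{Li} symmetrizes $T_0$ by means of the Hessian of $\cF$, which is a scalar product only when $D>D_*$. We use instead a weighted $H^{-1}$ product, the linearization of the Wasserstein metric, which works at every stationary solution.

Several classical tools then apply. These are the Lyapunov--Perron method and its globalization by backward uniqueness \cite{Hen,BT}, the stability of manifolds of equilibria \cite{PSZ}, and the asymptotics and spectral manifolds of Foias and Saut \cite{FS}. We prove the versions that we need. At $D=D_*$ we use the states $f_b$ as an approximate centre manifold, in the spirit of \cite{Carr}.

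Parts (ii) and (iii) of Theorem \ref{thm3} rest on a different observation. The field $e^{tL}v$ has an increasing and concave radial profile, a property reminiscent of the GHS inequality \cite{EMN}. So $u$ solves a Volterra equation with a positive definite kernel, and this replaces the missing comparison principle.

\subsection{Structure of the paper}

Sections \ref{sec:stat}, \ref{sec:lin} and \ref{sec:flow} deal with the stationary solutions, the linearized problem and the semiflow. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:asym}, \ref{sec:basin} and \ref{sec:crit}.

\section{Stationary solutions and phase transition}\label{sec:stat}

The facts below are known \cite{Li,Sur}. We include a short proof by power series, in the spirit of \cite{T14}. Let $\Sigma_b=D\,\nabla M(b)$ be the covariance matrix of $f_b$.

\begin{prop}\label{prop:stat}
There is $D_*>0$ such that $\Sigma_0=\sigma_0I$, where $\sigma_0-D$ has the sign of $D_*-D$. If $D\ge D_*$, then $\cE=\{0\}$. If $D<D_*$, then $\cE$ consists of $0$ and one sphere centred at $0$. For $b$ on this sphere, $\Sigma_b$ equals $D$ on $b^\perp$ and is smaller than $D$ on $\R b$. If $D=D_*$, then
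\begin{equation}\label{beta}
M(b)=b-\beta\,|b|^2b+O(|b|^5),\qquad\beta=\frac{(d+2)D_*-1}{2(d+2)D_*^2}>0 .
\end{equation}
\end{prop}

\begin{proof}
Let $m_k=\int|v|^kf_0$. Integration by parts gives
\begin{equation}\label{ipp}
\alpha\,(m_{k+2}-m_{k+4})=m_{k+2}-(d+k)\,D\,m_k .
\end{equation}
By scaling, $m_2/D$ is the mean of $|w|^2$ for the density proportional to $\exp(-\frac{\alpha D}4|w|^4-\frac{1-\alpha}2|w|^2)$. Since $|w|^2$ and $|w|^4$ are positively correlated, it is strictly decreasing in $D$. It exceeds $d$ for small $D$ and tends to $0$ as $D\to\infty$. We define $D_*$ by $m_2=dD$.

For $b=se_1$, another integration by parts gives
\[
Z(b)\,\big(M_1(b)-s\big)=\alpha\int(1-|v|^2)\,v_1\,e^{-(\phi-sv_1)/D}\,dv=\sum_{n\ge0}c_n\,s^{2n+1},
\]
where $c_n$ is a positive multiple of $m_{2n+2}-m_{2n+4}$. The ratio $m_{k+2}/m_k$ increases strictly to infinity. So there is $N$ with $c_n>0$ for $n<N$, $c_N\le0$, and $c_n<0$ for $n>N$. By \eqref{ipp} with $k=0$, we have $N=0$ if and only if $D\ge D_*$, and then there is no positive root.

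If $N\ge1$, the function $\sum c_ns^{2(n-N)+1}$ goes from $+\infty$ to $-\infty$ on $(0,\infty)$ with a negative derivative. Hence there is exactly one positive root, and $\partial_1M_1<1$ there. By equivariance, $\nabla M(b)$ equals $M_1(b)/s=1$ on $b^\perp$.

If $D=D_*$, then $c_0=0>c_1$ and $m_2=m_4=dD$. We obtain \eqref{beta} from
\[
\frac{c_1}{Z(0)}=\frac{\alpha\,(m_4-m_6)}{2\,d\,(d+2)\,D^3}
\]
and \eqref{ipp} with $k=2$.
\end{proof}

\section{The linearized problem}\label{sec:lin}

\subsection{A self-adjoint realization}

Fix $b\in\cE$. We write $T=T_b$, $\|\cdot\|=\|\cdot\|_b$ and $H=\{h\in H_b:\int h=0\}$. The operator $Ah=-D\,\nabla\cdot(f_b\nabla(h/f_b))$ is self-adjoint and positive on $H$. It has compact resolvent, because it is conjugate to a Schr\"odinger operator whose potential tends to infinity. Let $\cV$ be its form domain, with $\|h\|_\cV^2=D\int|\nabla(h/f_b)|^2f_b$. Let $\cX$ be the dual of $\cV$, with scalar product $\langle h,k\rangle_\cX=\langle A^{-1}h,k\rangle_b$. By duality,
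\begin{equation}\label{grad}
\|c\cdot\nabla k\|_\cX\le D^{-1/2}|c|\,\|k\|\quad(c\in\R^d,\ k\in H_b),\qquad|m(h)|\le D^{1/2}\|h\|_\cX .
\end{equation}
With $f=f_b+h$, equation \eqref{eq} becomes
\begin{equation}\label{heq}
\partial_th+Th=B(h,h),\qquad B(h,k)=-m(h)\cdot\nabla k ,
\end{equation}
and $B$ is bounded from $H\times H$ to $\cX$.

\begin{lem}\label{lem:spec}
The operator $T$ is self-adjoint in $\cX$, with domain $\cV$ and compact resolvent. It is bounded below, with form domain $H$ and quadratic form
\[
q(h)=\|h\|^2-|m(h)|^2/D .
\]
Its nonpositive spectrum is as follows.
\begin{itemize}
\item If $b=0$ and $D>D_*$, it is empty.
\item If $b=0$ and $D=D_*$, it is $\{0\}$, and $\ker T=\{(c\cdot v)f_0:c\in\R^d\}$.
\item If $b=0$ and $D<D_*$, it consists of $d$ negative eigenvalues, counted with multiplicity.
\item If $b\ne0$, it is contained in $\{0\}$, and $\ker T=\{c\cdot(v-b)f_b:c\perp b\}$.
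\end{itemize}
\end{lem}

\begin{proof}
Let $h_c=c\cdot(v-b)f_b$. Since $Ah_c=-D\,c\cdot\nabla f_b$, we have
\[
\langle Th,k\rangle_\cX=\langle h,k\rangle_b-m(h)\cdot m(k)/D .
\]
So $T-A$ is symmetric on $\cX$, and it is bounded by \eqref{grad}. The splitting $H=\ker m\oplus\{h_c:c\in\R^d\}$ is orthogonal for $q$. The form $q$ is positive on $\ker m$, and $q(h_c)=c\cdot\Sigma_bc-|\Sigma_bc|^2/D$. We conclude by Proposition \ref{prop:stat}.
\end{proof}

The quadratic forms $Q_1$ and $Q_2$ of \cite{Li} are $Dq(h)$ and $D\|Th\|_\cX^2$. So for $D>D_*$, $\lambda_0$ is the optimal coercivity constant of that paper.

\subsection{Exponentially weighted spaces}

For an interval $I$, let $\sE(I)=L^2(I;\cV)\cap H^1(I;\cX)$. This space embeds into the bounded continuous functions with values in $H$. For $\gamma>0$, let
\[
\sE_\gamma=\{h:e^{\gamma t}h\in\sE(\R^+)\},\qquad\sF_\gamma=\{r:e^{\gamma t}r\in L^2(\R^+;\cX)\}.
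\]
Then $B$ is bounded from $\sE_\gamma\times\sE_{\gamma}$ to $\sF_{2\gamma}\subset\sF_\gamma$. Suppose that $\gamma$ is not an eigenvalue, and let $\Pi$ be the spectral projection of $T$ on $(-\infty,\gamma)$. Then
\begin{equation}\label{iso}
h\mapsto\big(\partial_th+Th,\ (1-\Pi)h(0)\big)\quad\text{is an isomorphism from }\sE_\gamma\text{ onto }\sF_\gamma\times(1-\Pi)H .
\end{equation}
Indeed, on the range of $1-\Pi$ the operator $T-\gamma$ is coercive, and this is the theorem of J.-L.~Lions. For each of the finitely many eigenvalues $\lambda<\gamma$, the only admissible solution of $y'+\lambda y=r$ is $y(t)=-\int_t^\infty e^{\lambda(s-t)}r(s)\,ds$.

\subsection{A lower bound}

We shall use twice the classical argument of the Dirichlet quotient \cite{BT,FS}.

\begin{lem}\label{lem:dir}
Let $\Lambda\ge1$ be a self-adjoint operator in a Hilbert space. Let $y$ be a strong solution of $y'+\Lambda y=r$ on an interval $I$ starting at $0$, with $0\ne y(0)\in\operatorname{Dom}\Lambda^{1/2}$. If $\|r\|\le\varepsilon(t)\|\Lambda^{1/2}y\|$ with $\varepsilon\in L^2(I)$, then $\|y(t)\|\ge c\,e^{-Ct}$ on $I$, for some $c,C>0$.
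\end{lem}

\begin{proof}
As long as $y\ne0$, the quotient $Q=\|\Lambda^{1/2}y\|^2/\|y\|^2$ satisfies
\[
\|y\|^2Q'=-2\|(\Lambda-Q)y\|^2+2\langle(\Lambda-Q)y,r\rangle\le\|r\|^2\le\varepsilon^2Q\,\|y\|^2 .
\]
So $Q$ is bounded, and $(\log\|y\|)'\ge-Q-\varepsilon\sqrt Q\ge-C-\varepsilon^2$.
\end{proof}

The lemma extends to operators which are only bounded below, by adding a constant to $\Lambda$ and multiplying $y$ by an exponential.

\section{Properties of the flow and of the free energy}\label{sec:flow}

Let $W$ be a Brownian motion. For $c\in L^1_{\rm loc}([0,\infty);\R^d)$, let $V^{x,c}$ solve
\[
dV_t=\big(c(t)-\nabla\phi(V_t)\big)\,dt+\sqrt{2D}\,dW_t,\qquad V_0=x .
\]
Let $P_t=e^{tL}$ be the semigroup of $V^{x,0}$. We define $S_t\mu$ as the law of $V^{Y,u}_t$, where $Y$ has law $\mu$ and is independent of $W$, and where $u\in L^1_{\rm loc}$ satisfies $u(t)=\E V_t^{Y,u}$ for $t>0$. By It\^o's formula, $S_t\mu$ solves \eqref{eq} for $t>0$.

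\begin{prop}\label{prop:flow}
For every $\mu\in\cP$ there is exactly one such $u$, and $(S_t)$ is a semiflow. Let $t_0>0$, $p<\infty$ and $b\in\cE$.
\begin{enumerate}[(i)]
\item $|u(t)|\le C(1+t^{-1/2})$, with $C$ independent of $\mu$.
\item The set $\{S_t\mu:\mu\in\cP,\ t\ge t_0\}$ is relatively compact in $H_b$, and its elements $f$ satisfy a uniform bound on $\|f/f_0\|_{L^p(f_0)}$.
\item $S_{t_0}$ is continuous from $\cP$ to $H_b$.
\item If $\mu\in\cP\cap H_b$, then $S_t\mu-f_b$ is the unique solution of \eqref{heq} in $\sE(0,t_0)$ with datum $\mu-f_b$.
\end{enumerate}
\end{prop}

\begin{proof}
From $(\nabla\phi(v)-\nabla\phi(w))\cdot(v-w)\ge(\frac\alpha2|v|^2-\alpha)|v-w|^2$ we get
\begin{equation}\label{sync}
|V_t^{x,c}-V_t^{x',c'}|\le e^{\alpha t}\Big(|x-x'|\,e^{-\frac\alpha2\int_0^t|V_s^{x,c}|^2ds}+\int_0^t|c-c'|\,ds\Big).
\end{equation}
The function $y=\E|V_t^{x,0}|^2$ satisfies $y'\le C-\alpha y^2$, so $y\le C(1+1/t)$ uniformly in $x$. Therefore $\Gamma c(t)=\E V_t^{Y,c}$ satisfies
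\[
|\Gamma0(t)|\le C(1+t^{-1/2}),\qquad|\Gamma c-\Gamma c'|(t)\le e^{\alpha t}\int_0^t|c-c'| .
\]
So $\Gamma$ has a unique fixed point in $L^1_{\rm loc}$, and uniqueness gives the semiflow property. Gr\"onwall's lemma gives (i) for $t\le1$. For larger $t$ we restart at time $t-1$.

(iv) If $\mu\in H_b$, then $\mu$ has a second moment and $u$ is bounded. By \eqref{grad}, the linear Fokker--Planck equation with this $u$ has a unique variational solution in $H_b$. It is a curve of probability densities with bounded moments, so it is the law of $V^{Y,u}$ by the superposition principle \cite{Tre}. Uniqueness for \eqref{heq} follows from \eqref{grad} and an energy estimate.

(ii) We use the following criterion \cite{RW}: if $\nabla^2\phi$ is bounded below and $P_t(e^{k|v|^2})$ is a bounded function for all $k,t>0$, then $P_t$ maps $L^2(f_0)$ to $L^\infty$ for all $t>0$. Here $w=e^{k|v|^2}$ satisfies $Lw\le C-c\,w(\log w)^2$. By Jensen's inequality, $y=P_tw(x)$ satisfies $y'\le C-c\,y(\log y)^2$, so it is bounded independently of $x$. The criterion applies and, by symmetry, $P_t$ maps $L^1(f_0)$ to $L^\infty$.

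Let $\tau=t_0/2$ and $t\ge t_0$. On $[t-\tau,t]$ the drift $u$ is bounded by (i), so the Girsanov density which removes it has bounded moments of all orders. By H\"older's inequality, for $\psi\ge0$ and $1/p+1/p'=1$,
\[
\int\psi\,dS_t\mu\le C\sup_x\big(P_\tau\psi^{p'}(x)\big)^{1/p'}\le C\,\|\psi\|_{L^{p'}(f_0)} .
\]
This is the $L^p$ bound. It implies a bound in $H_b$, because $f_0/f_b$ is the exponential of an affine function. The term $(u-b)\cdot\nabla f$ is then bounded in $\cX$. Duhamel's formula bounds $S_t\mu-f_b$ in $\operatorname{Dom}A^{1/4}$, which is compactly embedded in $H$.

(iii) We prove slightly more. Let $Y_n,Y_n'$ have laws $\mu_n,\mu_n'$, and let $u_n$ be the mean of $S_t\mu_n$. We claim that
\begin{equation}\label{stab}
\begin{gathered}
\text{if }\ V_t^{Y_n,u_n}-V_t^{Y_n',u_n}\to0\ \text{ in probability for all }t\in(0,1],\\
\text{then }\ \|S_t\mu_n-S_t\mu'_n\|_b\to0\ \text{ for all }t\in(0,1].
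\end{gathered}
\end{equation}
The second moments of these variables are at most $C/t$. So the expectation $\varepsilon_n(t)$ of the modulus of their difference tends to $0$ and is at most $Ct^{-1/2}$. By \eqref{sync}, the mean distance $\delta_n(t)$ between the two nonlinear processes satisfies $\delta_n(t)\le\varepsilon_n(t)+e^\alpha\int_0^t\delta_n$. Hence $\delta_n(t)\to0$, and the compactness in (ii) proves \eqref{stab}. Now (iii) follows from Skorokhod's representation, \eqref{sync} and the semiflow property.
\end{proof}

Let $\cK$ be the closure of $S_1\cP$. It is forward invariant and compact in $H_b$ for every $b\in\cE$. Suppose that $h$ is a difference of two densities, each of which lies in $\cK$ or is some $f_c$ with $c$ in a fixed bounded set. By H\"older's inequality and the $L^p$ bounds,
\begin{equation}\label{interp}
\|h\|_{b'}\le C_\theta\,\|h\|_b^\theta\qquad\text{for all }\theta\in(0,1),\text{ locally uniformly in }b,b'\in\R^d .
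\end{equation}

The free energy is continuous on $\cK$. We use the classical dissipation identity
\[
\frac d{dt}\cF[f]=-D^2\int|\nabla\log(f/f_{u})|^2f ,
\]
see \cite{Li}. It shows that $\cF$ is constant only along stationary solutions. By LaSalle's principle, the $\omega$-limit set of any $\mu\in\cP$ is a nonempty set of stationary solutions.

\section{Large time asymptotic behaviour}\label{sec:asym}

\subsection{From exponential decay to an exact rate}

\begin{lem}\label{lem:exact}
Let $h$ solve \eqref{heq} on $\R^+$ with $h(0)\ne0$. Assume that $h$ is bounded in $H$ and that $e^{\gamma_0t}h\in L^2(\R^+;H)$ for some $\gamma_0>0$. Then $\nu=\sup\{\gamma:h\in\sE_\gamma\}$ is a positive eigenvalue of $T$, and $e^{\nu t}h(t)$ converges in $H$ to an associated nonzero eigenfunction.
\end{lem}

\begin{proof}
The function $k=e^{\gamma_0t}h$ solves $\partial_tk+Ak=\gamma_0k-m(k)\cdot\nabla(f_b+h)\in L^2(\R^+;\cX)$. So $h\in\sE_{\gamma_0}$ and $\nu>0$. Lemma \ref{lem:dir}, applied to $T$ in $\cX$ with $\varepsilon(t)=C\|h(t)\|$, gives $\nu<\infty$.

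Choose $\gamma\in(\nu,2\nu)$ such that $(\nu,\gamma]$ contains no eigenvalue. Then $B(h,h)\in\sF_\gamma$. By \eqref{iso} there is $\tilde h\in\sE_\gamma$ with $\partial_t\tilde h+T\tilde h=B(h,h)$ and $(1-\Pi)\tilde h(0)=(1-\Pi)h(0)$. Hence $h=\tilde h+e^{-tT}p$ for some $p\in\Pi H$. We have $p\ne0$ because $h\notin\sE_\gamma$. The components of $p$ with eigenvalue less than $\nu$ vanish, because $h\in\sE_{\gamma'}$ for all $\gamma'<\nu$. So $Tp=\nu p$.
\end{proof}

\subsection{The polarized case}

\begin{lem}\label{lem:pol}
Let $b\in\cE\setminus\{0\}$ and $0<\gamma<\lambda_b$. If $f\in\cP$ is close enough to $f_b$ in $H_b$, there is $b'\in\cE\setminus\{0\}$ such that
\[
|b'-b|+\sup_{t\ge0}e^{\gamma t}\|S_tf-f_{b'}\|_b\le C\,\|f-f_b\|_b .
\]
\end{lem}

\begin{proof}
For $b'\in\cE$, the function $f_{b'}+h$ solves \eqref{eq} if and only if
\[
\mathcal R(b',h):=\partial_th+Th+(b'-b)\cdot\nabla h+m(h)\cdot\nabla(f_{b'}-f_b+h)=0 .
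\]
Consider the map $(b',h)\mapsto(\mathcal R(b',h),\,f_{b'}-f_b+h(0))$. By \eqref{grad} it is smooth from $(\cE\setminus\{0\})\times\sE_\gamma$ to $\sF_\gamma\times H$. Its differential at $(b,0)$ is
\[
(c,h)\mapsto\big(\partial_th+Th,\ D^{-1}c\cdot(v-b)f_b+h(0)\big),\qquad c\perp b .
\]
This is an isomorphism by \eqref{iso}, because the functions $c\cdot(v-b)f_b$ fill $\ker T=\Pi H$. We apply the inverse function theorem.
\end{proof}

Suppose that the $\omega$-limit set of $\mu$ contains a polarized state. By Lemma \ref{lem:pol} and \eqref{interp}, $S_t\mu$ converges exponentially in $H_{b'}$ to some polarized $f_{b'}$. Lemma \ref{lem:exact} then gives case (i) of Theorem \ref{thm1}. Otherwise the $\omega$-limit set is $\{f_0\}$. So $b(\mu)$ is always defined. By Lemma \ref{lem:pol} and Proposition \ref{prop:flow}(iii),
\begin{equation}\label{open}
\{\mu:b(\mu)\ne0\}\text{ is open in }\cP\text{, and }b(\cdot)\text{ is continuous on this set.}
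\end{equation}

The next lemma says that a solution cannot leave a stationary solution and come back to it.

\begin{lem}\label{lem:noexc}
Let $b\in\cE$ and $\varepsilon>0$. There is $\delta>0$ such that, if $f\in\cK$, $b(f)=b$ and $\|f-f_b\|_b<\delta$, then $\sup_{t\ge0}\|S_tf-f_b\|_b<\varepsilon$.
\end{lem}

\begin{proof}
For $b\ne0$ this follows from Lemma \ref{lem:pol}. Let $b=0$. We may assume that $\varepsilon$ is smaller than the distance from $f_0$ to the polarized states. If the claim fails, there are $g_n\to f_0$ in $\cK$ with $b(g_n)=0$, and times $t_n$ with $\|S_{t_n}g_n-f_0\|_0=\varepsilon$. For all $s\ge0$,
\[
\cF[f_0]\le\cF[S_{t_n+s}g_n]\le\cF[g_n]\to\cF[f_0].
\]
So $\cF$ is constant along the orbit of any limit point of $S_{t_n}g_n$. Such a point is a stationary solution at distance $\varepsilon$ from $f_0$, a contradiction.
\end{proof}

\subsection{The isotropic case with $D\neq D_*$}

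Let $b(\mu)=0$ and $h=S_t\mu-f_0$. Since $T$ is invertible, $\|Th\|_\cX\ge c\|h\|$. For large $t$,
\[
\frac d{dt}q(h)=2\langle Th,-Th+B(h,h)\rangle_\cX\le-\|Th\|_\cX^2+C\|h\|^4\le-c'\|h\|^2 .
\]
Since $q(h(t))\to0$, we get $c'\int_t^\infty\|h\|^2\le q(h(t))\le\|h(t)\|^2$. So $\int_t^\infty\|h\|^2$ decays exponentially, and Lemma \ref{lem:exact} gives case (i) of Theorem \ref{thm1}.

\subsection{The critical case}\label{sec:critical}

Let $D=D_*$, $b=0$ and $\lambda=\lambda_0$. Define $\ell(h)\in\R^d$ by $\ell_i(h)=\langle h,v_if_0\rangle_\cX$. By Lemma \ref{lem:spec}, $\ell\circ T=0$. On $\ker\ell$ we have $q(w)\asymp\|w\|^2$ and $\|Tw\|^2_\cX\ge\lambda\,q(w)$. Moreover
\[
\ell\big((c\cdot v)f_0\big)=\chi\,c,\qquad\ell(c\cdot\nabla f_0)=-c .
\]
The differential of $z\mapsto\ell(f_z-f_0)$ at $0$ is thus $\chi/D$ times the identity. So any $f$ close to $f_0$ can be written uniquely as
\[
f=f_z+w,\qquad\ell(w)=0,\qquad z\text{ and }w\text{ small}.
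\]
All solutions converge to $f_0$. By Lemma \ref{lem:noexc}, those which start in $\cK$ close enough to $f_0$ stay in a neighbourhood as small as we wish. We consider such a solution.

Since $D\Delta f_z+\nabla\cdot((\nabla\phi-z)f_z)=0$, equation \eqref{eq} reads
\[
\partial_tf=-Tw-(M(z)-z)\cdot\nabla f_0+R,\qquad R=-z\cdot\nabla w-\big(M(z)-z+m(w)\big)\cdot\nabla(f-f_0).
\]
Let $y=q(w)$. By \eqref{beta} and \eqref{grad}, $\|R\|_\cX\le C(|z|^4+|z|\sqrt y+y)$. Applying $\ell$, we obtain
\begin{equation}\label{zeq}
z'=-\kappa\,|z|^2z+O\big(|z|^4+|z|\sqrt y+y\big),\qquad\kappa=\frac{D\beta}\chi=\frac1{2\rho^2}.
\end{equation}
It follows that $\|\partial_tw+Tw\|_\cX\le C(|z|^3+|z|\sqrt y+y)$. In a small enough neighbourhood,
\[
y'\le-\|Tw\|^2_\cX+\|\partial_tw+Tw\|_\cX^2\le-\tfrac\lambda2\,y+C_1|z|^6 .
\]
Set $K=8C_1/\lambda$ and $\Theta=y-K|z|^6$. By \eqref{zeq}, after shrinking the neighbourhood, $K\,|(|z|^6)'|\le\frac\lambda4y+C_1|z|^6$. Hence
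\[
\Theta'\le-\tfrac\lambda4\,y+2C_1|z|^6=-\tfrac\lambda4\,\Theta .
\]
There are two possibilities.

$\bullet$ \emph{$\Theta(t)\ge0$ for all $t$.} Then $y'\le-\frac{3\lambda}8y$ and $K|z|^6\le y$. So $f(t)-f_0$ decays exponentially, and Lemma \ref{lem:exact} gives case (i).

$\bullet$ \emph{$\Theta(t_1)<0$ for some $t_1$.} Then $\Theta<0$ on $[t_1,\infty)$. On this interval $z\ne0$, $\|w\|\le C|z|^3$ and $z'=-\kappa|z|^2z+O(|z|^4)$. Therefore
\[
(|z|^{-2})'=2\kappa+O(|z|),\qquad\big|(z/|z|)'\big|\le C|z|^3\le-C'\,|z|' .
\]
So $t|z|^2\to\rho^2$, and $z/|z|$ has a limit $\mathbf e$ with
\begin{equation}\label{angle}
\big|\mathbf e-z(t)/|z(t)|\big|\le C'|z(t)|\qquad(t\ge t_1).
\end{equation}
Since $f-f_0=D^{-1}(z\cdot v)f_0+O(|z|^2)$ in $H_0$ and $u=z+O(|z|^3)$, we obtain the first two limits in case (ii). For the third one, we write
\[
\cF[f]=D\int f\log(f/f_u)+\Phi(u),\qquad\Phi(u)=\tfrac12|u|^2-D\log Z(u).
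\]
As $\nabla\Phi(u)=u-M(u)$, we have $\Phi(u)-\Phi(0)\sim\beta|u|^4/4\sim\chi\rho^2/(8Dt^2)$. The entropy term lies between $0$ and $D\|f-f_u\|_u^2$. Since $\|f-f_u\|_0=O(|z|^3)$, it is $O(|z|^{9/2})$ by \eqref{interp} with $\theta=3/4$, and so it is negligible.

This completes the proof of Theorem \ref{thm1}.\hfill$\square$

\medskip
The condition $\Theta(t_1)<0$ is open with respect to the initial datum, and $t_1$ can be taken arbitrarily large. With \eqref{angle} and Proposition \ref{prop:flow}(iii), this shows that
\begin{equation}\label{open2}
\text{for }D=D_*,\text{ the set }\cP\setminus\cN\text{ is open and }\mathbf e(\cdot)\text{ is continuous on it.}
\end{equation}

\section{Basins of attraction}\label{sec:basin}

Fix $b$ and $\gamma$ as in Theorem \ref{thm2}(i), and let $\Pi$ be as in \eqref{iso}. By Theorem \ref{thm1} and Lemma \ref{lem:exact}, a density $f\in\cP\cap H_b$ belongs to $\cW(b,\gamma)$ if and only if $t\mapsto S_tf-f_b$ belongs to $\sE_\gamma$.

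\subsection{The local manifold}

\begin{lem}\label{lem:local}
There are $\varepsilon>0$ and an analytic submersion $G_0$ from the ball of radius $\varepsilon$ in $H$ to $\Pi H$, with $dG_0(0)=\Pi$, such that the following holds.
\begin{enumerate}[(a)]
\item If $G_0(h_0)=0$, then the solution of \eqref{heq} with datum $h_0$ belongs to $\sE_\gamma$.
\item If $h\in\sE_\gamma$ solves \eqref{heq} and $\sup_t\|h(t)\|<\varepsilon$, then $G_0(h(0))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{iso}, the polynomial map $h\mapsto(\partial_th+Th-B(h,h),(1-\Pi)h(0))$ is an analytic diffeomorphism near $0\in\sE_\gamma$. Let $h^\xi$ be the preimage of $(0,\xi)$, and set
\[
G_0(h_0)=\Pi h_0-\Pi h^{(1-\Pi)h_0}(0).
\]
This is a submersion, $dG_0(0)=\Pi$, and (a) holds. Under the assumptions of (b), \eqref{iso} gives $\|h\|_{\sE_\gamma}\le C\varepsilon\|h\|_{\sE_\gamma}+C\varepsilon$. For small $\varepsilon$, $h$ therefore lies in the neighbourhood on which the map is injective, and $h=h^{(1-\Pi)h(0)}$.
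\end{proof}

Together with Lemma \ref{lem:noexc}, this gives $\delta\in(0,\varepsilon)$ such that
\begin{equation}\label{char}
\text{for }f\in\cK\text{ with }\|f-f_b\|<\delta:\qquad f\in\cW(b,\gamma)\iff G_0(f-f_b)=0 .
\end{equation}

\subsection{The global manifold}

\begin{lem}\label{lem:dense}
Let $f\in\cP\cap H_b$ and $\tau>0$. The time $\tau$ map of \eqref{heq} is defined and analytic near $f-f_b$ in $H$, and its differential at this point has dense range.
\end{lem}

\begin{proof}
The linearized equation along $S_tf$ is
\[
\partial_tk+Ak=\mathcal B(t)k,\qquad\mathcal B(t)k=-(u(t)-b)\cdot\nabla k-m(k)\cdot\nabla S_tf .
\]
By \eqref{grad}, $\mathcal B(t):H\to\cX$ is bounded uniformly on $[0,\tau]$. So this equation is well posed in $\sE(0,\tau)$, also with a source term in $L^2(0,\tau;\cX)$. The implicit function theorem gives the first claim.

Let $\psi_\tau\in H$ be orthogonal to the range of the differential. Solve $-\partial_t\psi+A\psi=\mathcal B(t)^*\psi$ backwards from $\psi(\tau)=\psi_\tau$, where the adjoint $\mathcal B(t)^*:\cV\to H$ is uniformly bounded. For every solution $k$ of the linearized equation, $\langle\psi(t),k(t)\rangle_b$ is constant. Hence $\psi(0)=0$. If $\psi_\tau\ne0$, there is $t_1<\tau$ with $0\ne\psi(t_1)\in\cV$. Lemma \ref{lem:dir}, applied to $A$ in $H$ and in reversed time, then gives $\psi(0)\neq0$. So $\psi_\tau=0$.
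\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

(i) Let $f\in\cW(b,\gamma)\cap H_b$, and choose $\tau\ge1$ with $\|S_\tau f-f_b\|<\delta$. Near $f$, set $G(g)=G_0(S_\tau g-f_b)$, where $S_\tau$ is extended to signed data by Lemma \ref{lem:dense}. The map $G$ is analytic. The range of $dG(f)$ is dense in the finite dimensional space $\Pi H$, so $dG(f)$ is onto. By \eqref{char}, the probability densities near $f$ at which $G$ vanishes are exactly those of $\cW(b,\gamma)$. The particular cases follow from Lemma \ref{lem:spec}, with $\gamma<\lambda_b$.

\medskip
Before going on, we deal with the positivity constraint. Suppose that $f\in\cW(b,\gamma)\cap H_b$ is positive a.e. By truncation, the space $\mathcal Z_f=\{h\in H:h/f\in L^\infty\}$ is dense in $H$. So $dG(f)$ is onto on every sufficiently large finite dimensional subspace $\mathcal Z\subset\mathcal Z_f$. Near $f$, the affine space $f+\mathcal Z$ consists of positive probability densities. Therefore
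\begin{equation}\label{slice}
\begin{gathered}
\text{near }f,\text{ the set }\cW(b,\gamma)\cap(f+\mathcal Z)\text{ is a submanifold of }f+\mathcal Z\\
\text{of codimension }\operatorname{rank}\Pi,\text{ with tangent space }\mathcal Z\cap\ker dG(f).
\end{gathered}
\end{equation}
Let $\mathcal D$ be the set of positive probability densities $f$ with $f/f_0$ bounded. It is dense in $\cP$ and contained in every $H_b$.

\medskip
(ii) By \eqref{open} and \eqref{open2}, $\cN$ is closed and $\mathbf e(\cdot)$ is continuous on its complement. By \eqref{slice}, no point of $\mathcal D$ is interior to $\cN$. So $\cN$ has empty interior.

\medskip
(iii) For $D=D_*$ this is (ii). Otherwise, let $\Omega=\cP$ if $D>D_*$ and $\Omega=\cP\setminus\cN$ if $D<D_*$. The set $\Omega$ is open and dense. By rotation invariance, the spectrum of $T_{b(\mu)}$ does not depend on $\mu\in\Omega$. Let $\lambda$ be its spectral gap, and choose $0<\gamma'<\lambda<\gamma$ such that $\lambda$ is the only eigenvalue in $[\gamma',\gamma]$. We must show that $\Omega'=\{\mu\in\Omega:\nu(\mu)>\gamma\}$ is closed in $\Omega$ and has empty interior.

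Let $\mu_n\in\Omega'$ converge to $\mu\in\Omega$, and set $b=b(\mu)$. By \eqref{open}, after applying rotations which tend to the identity, we may assume that $b(\mu_n)=b$. Choose $\tau\ge1$ with $\|S_\tau\mu-f_b\|_b<\delta$. By \eqref{char}, $G_0(S_\tau\mu_n-f_b)=0$ for large $n$. Passing to the limit and using \eqref{char} again, we get $\mu\in\Omega'$.

Now let $f\in\Omega'\cap\mathcal D$ and $b=b(f)$. We apply \eqref{slice} to $\gamma$ and to $\gamma'$, with the same $\mathcal Z$. In $f+\mathcal Z$, the dimension of $\cW(b,\gamma')$ is larger than that of $\cW(b,\gamma)$. So $f$ is a limit of points of $\cW(b,\gamma')\setminus\cW(b,\gamma)$, which do not belong to $\Omega'$.\hfill$\square$

\section{Which initial data select a direction}\label{sec:crit}

In this section $D\le D_*$. We use the notation of Section \ref{sec:lin} with $b=0$.

\subsection{A concavity property}

By equivariance, $P_tv=\varrho(t,|v|)\,v/|v|$ for a scalar function $\varrho$.

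\begin{lem}\label{lem:concave}
For $t>0$, the function $\varrho(t,\cdot)$ is bounded and vanishes at $0$. For $r>0$ it satisfies $\varrho>0$, $\partial_r\varrho>0$ and $\partial_r^2\varrho<0$. In particular $\nabla P_tv$ is symmetric and positive definite away from the origin.
\end{lem}

\begin{proof}
Boundedness follows from the moment estimate of Section \ref{sec:flow}. The function $P_tv$ is smooth, and its derivatives grow polynomially, locally uniformly in $t\ge0$. This is seen by differentiating $V^{x,0}_t$ with respect to $x$ and using $\nabla^2\phi\ge-\alpha$; see \cite[Chapter 1]{Cer}. Since $\varrho$ extends to a smooth odd function of $r$, the functions
\[
w_0=\varrho/r,\qquad w_1=-\partial w_0,\qquad w_2=-\partial w_1,\qquad p_0=\partial_r\varrho,\qquad p_1=-\partial p_0,
\]
where $\partial=r^{-1}\partial_r$, are smooth and even, with polynomial growth.

Let $\omega=\alpha r^2+1-\alpha$, and let $L_n=D(\partial_r^2+\frac{n-1}r\partial_r)-r\omega\,\partial_r$ be the radial part of $L$ in dimension $n$. We have $\partial L_n=(L_{n+2}-2\omega-2\alpha r^2)\,\partial$ and $p_0=w_0-r^2w_1$. Starting from $\partial_t\varrho=L_d\varrho-(d-1)D\varrho/r^2$, we find
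\begin{align*}
\partial_tw_0&=(L_{d+2}-\omega)\,w_0,\\
\partial_tw_1&=(L_{d+4}-3\omega-2\alpha r^2)\,w_1+2\alpha\,w_0,\\
\partial_tw_2&=(L_{d+6}-5\omega-4\alpha r^2)\,w_2+12\alpha\,w_1,\\
\partial_tp_0&=(L_d-\omega-2\alpha r^2)\,p_0+2(d-1)D\,w_1,\\
\partial_tp_1&=(L_{d+2}-3\omega-4\alpha r^2)\,p_1+6\alpha\,p_0+2(d-1)D\,w_2 .
\end{align*}
At $t=0$ we have $w_0=p_0=1$ and $w_1=w_2=p_1=0$. All the potentials are bounded below. The Feynman--Kac formula, applied to each line in turn, shows that the five functions are positive for $t>0$. Finally $\partial_r^2\varrho=-rp_1$, and the eigenvalues of $\nabla P_tv$ are among $p_0$ and $w_0$.
\end{proof}

It follows that $\partial_r\varrho(t,\infty)=0$ and $\varrho(t,s)=\int_0^\infty\min\{r,s\}\,|\partial_r^2\varrho(t,r)|\,dr$. Hence
\begin{equation}\label{a}
a(t):=\int P_tv\,d\mu=\int_0^\infty J_r(\mu)\,|\partial_r^2\varrho(t,r)|\,dr .
\end{equation}
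Applying It\^o's formula to $\tau\mapsto(P_{t-\tau}v)(V_\tau^{Y,u})$, we obtain the Volterra equation
\begin{equation}\label{volterra}
u(t)=a(t)+\int_0^tK(t,\tau)\,u(\tau)\,d\tau,\qquad K(t,\tau)=\int\nabla P_{t-\tau}v\,dS_\tau\mu .
\end{equation}
By Lemma \ref{lem:concave} and \eqref{sync}, $0\le K(t,\tau)\le e^{\alpha(t-\tau)}$ as symmetric matrices.

\subsection{A criterion for polarization}

\begin{prop}\label{prop:axis}
Assume that $\mu$ has axis $\mathbf e$ and that $a(t)\cdot\mathbf e>0$ for all $t>0$. Then $u(t)=s(t)\,\mathbf e$ with $s>0$, $\mu\notin\cN$, and $\mathbf e(\mu)=\mathbf e$.
\end{prop}

\begin{proof}
The symmetry is preserved by the flow, so $u=s\,\mathbf e$. The function $s$ solves a scalar Volterra equation with the nonnegative kernel $k=\mathbf e\cdot K\mathbf e$. Hence $s\ge a\cdot\mathbf e>0$. It remains to prove that $\mu\notin\cN$.

Suppose that $\mu\in\cN$, so that $\|S_t\mu-f_0\|=O(e^{-\gamma t})$ for some $\gamma>0$. Then $I(t)=\int_t^\infty s$ is finite, positive, and tends to $0$. Let $\Psi=\int_0^\infty P_t(v\cdot\mathbf e)\,dt=(-L)^{-1}(v\cdot\mathbf e)$. The integral converges in $H^1(f_0)$. For $j=0,1$ and large $\tau$,
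\[
\int_{\tau+j}^\infty k(t,\tau)\,dt=\int\mathbf e\cdot\nabla P_j\Psi\,dS_\tau\mu=\frac1D\int(v\cdot\mathbf e)\,P_j(v\cdot\mathbf e)\,f_0+O(e^{-\gamma\tau}).
\]
For $j=1$ the limit is positive. For $j=0$ it equals $\sigma_0/D\ge1$, by Proposition \ref{prop:stat}.

We integrate \eqref{volterra} over $t\in(n,\infty)$ and keep only the contributions of $\tau>n$ and of $n-1<\tau<n$. For large $n$ and some $c>0$, this gives
\[
I(n)\ge(1-Ce^{-\gamma n})\,I(n)+c\,\big(I(n-1)-I(n)\big).
\]
So $I(n-1)\le(1+C'e^{-\gamma n})\,I(n)$. The product of these factors converges, which contradicts $I(n)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

(i) Let $\mathcal Y$ be the space of the functions $\psi$ in the statement. It is invariant under $O(d)$. Take $0<\gamma<\lambda_0$, so that $\cN=\cW(0,\gamma)$ and $\Pi$ has rank $d$. Let $f\in\cN\cap H_0$ be positive. The space $\mathcal Z_f\cap\ker dG(f)$ is dense in $\ker dG(f)$. So by \eqref{slice},
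\begin{equation}\label{annih}
\text{a continuous linear form which is constant on }\cN\text{ near }f\text{ vanishes on }\ker dG(f).
\end{equation}

We have $q\le0$ on $\Pi H$ and $q>0$ on $\ker m\setminus\{0\}$. So $m:\Pi H\to\R^d$ is an equivariant isomorphism. Thus $O(d)$ acts irreducibly on $\Pi H$, and $T=-\sigma$ on this space for some $\sigma\ge0$. Let $p_i\in\Pi H$ be defined by $m(p_i)=e_i$, and set $\Psi_i=A^{-1}p_i/f_0$. Then $\int\Psi_ih=\langle p_i,h\rangle_\cX$, and $\Psi$ is an equivariant vector field. The identity $\int\Psi\,Th=-\sigma\int\Psi h$ means that $(\sigma-L)\Psi=c\,v$, where $c\,I=\int\nabla\Psi\,f_0$. Here $c\ne0$, since $\sigma-L$ is injective on odd functions. After rescaling, $(\sigma-L)\Psi=v$. In particular $\Psi$ is smooth, and it is not a multiple of $v$ because $Lv=-\nabla\phi$ is not linear.

At $f=f_0$ we have $\ker dG(f_0)=\ker\Pi$. By \eqref{annih}, $\mathcal Y\subset\operatorname{span}\{\Psi_i\}$. Suppose that $\mathcal Y\ne\{0\}$. By irreducibility, all the $\Psi_i$ belong to $\mathcal Y$. Along a solution starting in $\cN\cap H_0$ we then have $\int\Psi f=0$, and so
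\[
0=\frac d{dt}\int\Psi f=\Big(\int\nabla\Psi\,f-I\Big)\,m(f).
\]
By continuity at $t=0$, the right-hand side vanishes for every $f\in\cN\cap H_0$.

The only smooth equivariant field with divergence identically equal to $d$ is $v$. So there is a positive radial density $\bar f\in H_0$ with $\int(\nabla\cdot\Psi)\bar f\ne d$. It belongs to $\cN$, since its mean velocity remains zero. The matrix $\int\nabla\Psi\,\bar f-I$ is a nonzero multiple of the identity. Hence $m(f)=0$ for all $f\in\cN$ close to $\bar f$ in $H_0$. By \eqref{annih}, the $v_i$ and the $\Psi_i$ all annihilate $\ker dG(\bar f)$, which has codimension $d$ in $H$. These odd functions therefore span a space of dimension $d$. By equivariance $\Psi$ is a multiple of $v$, a contradiction.

\medskip
(ii) If $J_r(\mu)=0$ for all $r$, then $a=0$ by \eqref{a} and $u=0$ by \eqref{volterra}. So $\mu\in\cN$ by Theorem \ref{thm1}. In the second case, $a\cdot\mathbf e>0$ by \eqref{a} and the continuity of $r\mapsto J_r(\mu)$, and Proposition \ref{prop:axis} applies.

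Finally, let $\mu$ be the law of $x+Y$ with $Y$ radially symmetric and $x\neq0$. It has axis $x/|x|$. The integrand in $J_r$ is the projection $\pi_r$ onto the ball of radius $r$, which is a monotone map. Hence
\[
J_r(\mu)\cdot x=\E\big[(\pi_r(x+Y)-\pi_r(Y))\cdot x\big]\ge0 .
\]
The inequality is strict as soon as $|x|+|Y|\le r$ with positive probability.

\medskip
(iii) Let $Y$ have law $\mu$, and let $\mu^x$ be the law of $x+Y$. We claim that
\begin{equation}\label{infty}
\mu^x\notin\cN\ \text{ for large }|x|,\qquad\mathbf e(\mu^x)-x/|x|\to0\quad\text{as }|x|\to\infty .
\end{equation}
The result follows from this claim. Indeed, on a large sphere the continuous map $x\mapsto\mathbf e(\mu^x)$ is then homotopic to $x/|x|$. So it is onto $\mathbb S^{d-1}$, and it has no continuous extension to the ball. By Theorem \ref{thm2}(ii), some $\mu^x$ must belong to $\cN$.

To prove \eqref{infty}, let $|x_n|\to\infty$. Along a subsequence, $\mathbf e_n=x_n/|x_n|\to\mathbf e$ and $S_1\delta_{x_n}\to g$ in $H_0$. The density $g$ has axis $\mathbf e$. By Proposition \ref{prop:axis}, the mean $u_n$ of $S_t\delta_{x_n}$ is a positive multiple of $\mathbf e_n$. It\^o's formula, as in \eqref{volterra}, and Lemma \ref{lem:concave} give
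\[
\int\mathbf e_n\cdot P_tv\,dS_1\delta_{x_n}\ge\varrho(t+1,|x_n|)\ge\varrho(t+1,1)>0
\]
for large $n$. So $g$ satisfies the assumptions of Proposition \ref{prop:axis}. Hence $g\notin\cN$ and $\mathbf e(g)=\mathbf e$. By Theorem \ref{thm2}(ii), it is now enough to show that $S_1\mu^{x_n}\to g$.

Write $V=V^{x_n,u_n}$. By \eqref{sync} and \eqref{stab}, it suffices that $\int_0^t|V_s|^2ds\to\infty$ in probability for each $t\in(0,1]$. With $\theta_s=\int_0^s(\alpha|V|^2+1-\alpha)$, we have
\[
e^{\theta_s}V_s=x_n+\int_0^se^{\theta_\tau}\big(u_n(\tau)\,d\tau+\sqrt{2D}\,dW_\tau\big).
\]
Fix $\Lambda>0$, and stop at time $t$ or when $\int_0^s|V|^2$ reaches $\Lambda$, whichever comes first. Up to this time $\theta$ is bounded, and by Proposition \ref{prop:flow}(i) the integral term is bounded in probability, uniformly in $n$. So the infimum of $|V_s|$ up to this time tends to infinity in probability. Consequently $\mathbb P(\int_0^t|V_s|^2ds<\Lambda)\to0$, which completes the proof.\hfill$\square$

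\begin{thebibliography}{99}
\bibitem{BCCD} A.~B.~T.~Barbaro, J.~A.~Ca\~nizo, J.~A.~Carrillo and P.~Degond, \emph{Phase transitions in a kinetic flocking model of Cucker--Smale type}, Multiscale Model. Simul. 14 (2016).
\bibitem{BT} C.~Bardos and L.~Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. 50 (1973).
\bibitem{Bas} K.~Bashiri, \emph{On the long-time behaviour of McKean--Vlasov paths}, arXiv:2001.09106.
\bibitem{Carr} J.~Carr, \emph{Applications of Centre Manifold Theory}, Springer, 1981.
\bibitem{Cer} S.~Cerrai, \emph{Second Order PDE's in Finite and Infinite Dimension}, Lecture Notes in Math. 1762, Springer, 2001.
\bibitem{CJS} B.~Choi, S.~Jeong and G.~Seo, \emph{Wasserstein--{\L}ojasiewicz inequalities and asymptotics of McKean--Vlasov equation}, arXiv:2511.23361.
\bibitem{CS} F.~Cucker and S.~Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007).
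\bibitem{EMN} R.~S.~Ellis, J.~L.~Monroe and C.~M.~Newman, \emph{The GHS and other correlation inequalities for a class of even ferromagnets}, Comm. Math. Phys. 46 (1976).
\bibitem{FS} C.~Foias and J.-C.~Saut, \emph{Asymptotic behavior, as $t\to+\infty$, of solutions of Navier--Stokes equations and nonlinear spectral manifolds}, Indiana Univ. Math. J. 33 (1984).
\bibitem{FL} A.~Frouvelle and J.-G.~Liu, \emph{Dynamics in a kinetic model of oriented particles with phase transition}, SIAM J. Math. Anal. 44 (2012).
\bibitem{Hen} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HWX} S.~Hua, T.~Wang and L.~Xie, \emph{Long-time behavior of McKean--Vlasov stochastic systems with singular coefficients}, arXiv:2609.27267.
\bibitem{Li} X.~Li, \emph{Phase transition and asymptotic behaviour of flocking Cucker--Smale model}, arXiv:1906.07517.
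\bibitem{Mon} P.~Monmarch\'e, \emph{Free energy Wasserstein gradient flow and their particle counterparts: toy model, (degenerate) PL inequalities and exit times}, arXiv:2510.16506.
\bibitem{MR} P.~Monmarch\'e and J.~Reygner, \emph{Local convergence rates for Wasserstein gradient flows and McKean--Vlasov equations with multiple stationary solutions}, arXiv:2404.15725.
\bibitem{PSZ} J.~Pr\"uss, G.~Simonett and R.~Zacher, \emph{On convergence of solutions to equilibria for quasilinear parabolic problems}, J. Differential Equations 246 (2009).
\bibitem{QYZ} B.~Qu, J.~Yao and Y.~Zhi, \emph{Global dynamics of granular media equations via stochastic order}, arXiv:2411.01364.
\bibitem{RW} M.~R\"ockner and F.-Y.~Wang, \emph{Supercontractivity and ultracontractivity for (non-symmetric) diffusion semigroups on manifolds}, Forum Math. 15 (2003).
\bibitem{Sur} A.~Surin, \emph{Rates of convergence in long time asymptotics of an alignment model with symmetry breaking}, arXiv:2509.06765.
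\bibitem{Tre} D.~Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. 21 (2016).
\bibitem{T13} J.~Tugaut, \emph{Convergence to the equilibria for self-stabilizing processes in double-well landscape}, Ann. Probab. 41 (2013).
\bibitem{T14} J.~Tugaut, \emph{Phase transitions of McKean--Vlasov processes in double-wells landscape}, Stochastics 86 (2014).
\bibitem{Vic} T.~Vicsek, A.~Czir\'ok, E.~Ben-Jacob, I.~Cohen and O.~Shochet, \emph{Novel type of phase transition in a system of self-driven particles}, Phys. Rev. Lett. 75 (1995).
\end{thebibliography}
\end{document}
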